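\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\textbf{The fluctuations of a seed bank tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the total, active and inactive lengths of the seed bank coalescent are within bounded Wasserstein distance of explicit normal laws, uniformly in the numbers of active and dormant individuals sampled.
For a sample of $n$ active individuals, the mean lengths have terms of orders $\log n$, $\sqrt{\log n}$ and $\log\log n$, and the total length satisfies a central limit theorem with rate $(\log n)^{-1/2}$.
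The active length has Gaussian fluctuations of the much smaller order $\sqrt{\log\log n}$, asymptotically independent of those of the total length.
We also obtain a large deviation principle for the total length, with an explicit rate function, and almost sure convergence.
These results refine the weak law of large numbers of Gonz\'alez Casanova, Pe\~naloza and Siri-J\'egousse.
\end{abstract}

{\small\textbf{Keywords}: Seed bank coalescent, Branch lengths, Normal approximation, Large deviations.}

\section{Introduction}

Many plants and microbes can suspend their activity for long periods. An ancestral lineage cannot merge with another one while it is dormant, so dormancy lengthens genealogies and changes the genetic diversity of a sample; see \cite{LHWB} for a survey.

Kaj, Krone and Lascoux \cite{KKL} showed that short dormancy periods only change the time scale of the Kingman coalescent. When these periods are comparable to the population size, the limiting genealogy is the \textit{seed bank coalescent} of Blath, Gonz\'alez Casanova, Kurt and Wilke-Berenguer \cite{BGKW}, which Lambert and Ma \cite{LM} also obtained from a metapopulation model. Its lineages alternate between an active state (\textit{plants}) and a dormant state (\textit{seeds}), and only plants merge.

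In the infinite sites model, the law of the number of mutations in a sample is determined by the length of its tree. A law of large numbers for the length gives a consistent estimator of the mutation rate, but the error of that estimator depends on the fluctuations. These are of Gumbel type for the Kingman coalescent, and stable laws appear for coalescents with multiple mergers \cite{DIMR,Ker}.

For a seed bank tree with $n$ active leaves, the expected height is of order $\log\log n$ \cite{BGKW}. Fittipaldi, Gonz\'alez Casanova and Nava \cite{FGN} studied the height when a positive fraction of the sample is dormant, and Hobolth, Siri-J\'egousse and Bladt \cite{HSB} gave matrix formulas for the moments of the lengths at fixed $n$. The work closest to ours is that of Gonz\'alez Casanova, Pe\~naloza and Siri-J\'egousse \cite[Theorems 1.1, 4.1 and 4.2]{GPS}. With $\rho$ the ratio of the deactivation rate to the activation rate, they proved that the active, inactive and total lengths satisfy
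\begin{equation}\label{LLN}
\frac{A_n}{\log n}\to2,\qquad \frac{I_n}{\log n}\to2\rho,\qquad \frac{L_n}{\log n}\to2(1+\rho)
\end{equation}
in probability. We know of no finer asymptotic result on these lengths.

Here we find the fluctuations in \eqref{LLN}, with a rate of convergence and for samples of any composition, as well as the large deviations of $L_n$. At the precision of \eqref{LLN}, the active length cannot be told from the length of a Kingman tree. We show that it is longer by about $4\sqrt{\rho\log n}$ and that its fluctuations are Gaussian.

This excess has the same order as the Poisson noise of the mutations, so it matters for inference. The estimator of the mutation rate suggested by \eqref{LLN} has a bias comparable to its standard deviation. Moreover, even if seeds never mutate, the number of mutations in a large sample retains some information on the presence of a seed bank, and we compute how much. For tests based on richer data, see \cite{BBKW}.

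\subsection{Main results}

Fix $c_1,c_2>0$. The seed bank coalescent is a Markov chain on partitions of the sample in which every block is flagged as a plant or a seed. Any two plants merge into a plant at rate $1$, a plant turns into a seed at rate $c_1$, and a seed turns into a plant at rate $c_2$. The pair $X(t)=(N(t),M(t))$ counting plants and seeds therefore has transitions
\[
(i,j)\longrightarrow\left\{\begin{array}{lll}
(i-1,j)&\text{at rate }\binom i2&\text{(coalescence)},\\[2pt]
(i-1,j+1)&\text{at rate }c_1i&\text{(deactivation)},\\[2pt]
(i+1,j-1)&\text{at rate }c_2j&\text{(activation)}.
\end{array}\right.
\]
We start from $X(0)=(n,m)$ with $n+m\ge2$. The height $\sigma$ of the tree is the hitting time of $(1,0)$, and its active, inactive and total lengths are
\[
A=\int_0^\sigma N(t)\,dt,\qquad I=\int_0^\sigma M(t)\,dt,\qquad L=A+I.
\]
When $m=0$ we write $A_n,I_n,L_n$. Set
\[
\rho=\frac{c_1}{c_2},\qquad \kappa=\rho+\frac1{4c_2}-\frac12,\qquad \ell=\log(n+\sqrt m),\qquad k=2+m+2c_1\ell,
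\]
and
\begin{equation}\label{param}
a=2\ell+\sqrt{\frac{8k}{c_2}}+\kappa\log k,\quad\ b=\rho a+\frac m{c_2},\quad\ v=\frac{\log k}{c_2},\quad\ w=\frac{m+4c_1\ell}{c_2^2}.
\end{equation}
The Wasserstein distance $d_W(Y,Y')$ between the laws of $Y$ and $Y'$ is the supremum of $|\E\varphi(Y)-\E\varphi(Y')|$ over $1$-Lipschitz functions $\varphi$. We write $\Nor(y,z)$ for the normal law with mean $y$ and variance $z$, and $G$ for a standard normal variable.

\begin{thm}\label{thmW}
There is a constant $C=C(c_1,c_2)$ such that, for every initial state $(n,m)$ and all real $\mu_1,\mu_2$,
\begin{equation}\label{main}
d_W\Big(\mu_1A+\mu_2I,\ \Nor\big(\mu_1a+\mu_2b,\ \mu_1^2v+\mu_2^2w\big)\Big)\le C\,(|\mu_1|+|\mu_2|).
\end{equation}
In particular, as $n+m\to\infty$, the pair $\big((A-a)/\sqrt v,\,(I-b)/\sqrt w\big)$ converges in distribution to a pair of independent standard normal variables.
\end{thm}

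The variables in \eqref{main} are not normalized, so the bound also determines the means up to a bounded error. In the setting of \eqref{LLN} we get the following; see also Table \ref{tab}.

\begin{corollary}\label{corL}
For $n\ge3$, let $a_n=2\log n+4\sqrt{\rho\log n}+\kappa\log\log n$. Then $\E[L_n]=(1+\rho)a_n+O(1)$ and
\[
d_W\left(\frac{L_n-(1+\rho)a_n}{\sqrt{\log n}},\ \Nor\Big(0,\frac{4c_1}{c_2^2}\Big)\right)=O\left(\frac1{\sqrt{\log n}}\right).
\]
Furthermore, jointly in distribution and with independent limits,
\[
\frac{L_n-2(1+\rho)\log n}{\sqrt{\log n}}\to\Nor\Big(4(1+\rho)\sqrt\rho,\ \frac{4c_1}{c_2^2}\Big),\qquad
\frac{A_n-a_n}{\sqrt{\log\log n}}\to\Nor\Big(0,\frac1{c_2}\Big).
\]
\end{corollary}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Functional & Mean, up to $O(1)$ & Variance\\ \hline
Active length & $a_n$ & $\sim c_2^{-1}\log\log n$\\ \hline
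Inactive length & $\rho a_n$ & $\sim4c_1c_2^{-2}\log n$\\ \hline
Total length & $(1+\rho)a_n$ & $\sim4c_1c_2^{-2}\log n$\\ \hline
Height & $c_2^{-1}\log\log n$ & $O(1)$\\ \hline
\end{tabular}
\caption{The first two moments for a sample of $n$ plants (Proposition \ref{propmom}).}
\label{tab}
\end{table}

Our second theorem describes the deviations of $L_n$ of order $\log n$. Let $2\lambda_*$ be the smallest eigenvalue of
\[
\mathbf H=\begin{pmatrix}1+2c_1&-2c_1&0\\-c_2&c_1+c_2&-c_1\\0&-2c_2&2c_2\end{pmatrix}.
\]
We will see that $0<\lambda_*<c_2$. Put $y_*=2+2c_1c_2/(c_2-\lambda_*)^2$.

\begin{thm}\label{thmLD}
The sequence $L_n/\log n$ satisfies the large deviation principle with speed $\log n$ and rate function
\[
J(y)=\begin{cases}+\infty,&y<2,\\ \big(\sqrt{c_2(y-2)}-\sqrt{2c_1}\big)^2,&2\le y\le y_*,\\ J(y_*)+\lambda_*(y-y_*),&y>y_*.\end{cases}
\]
If the samples are nested, so that each $n$-coalescent is the restriction of the next one to $\{1,\dots,n\}$, then $L_n/\log n\to2(1+\rho)$ almost surely.
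\end{thm}

Finally, let plants mutate at rate $\mu_1>0$ and seeds at rate $\mu_2\ge0$. Given the tree, the number $S_n$ of mutations is Poisson with mean $\mu_1A_n+\mu_2I_n$.

\begin{corollary}\label{corS}
With $\mu=\mu_1+\rho\mu_2$,
\[
\frac{S_n-2\mu\log n}{\sqrt{\log n}}\to\Nor\Big(4\mu\sqrt\rho,\ 2\mu+\frac{4c_1\mu_2^2}{c_2^2}\Big)
\]
in distribution. If $\mu_2=0$, the total variation distance between the law of $S_n$ and that of the number of mutations on a Kingman $n$-coalescent with mutation rate $\mu_1$ converges to $\P(|G|\le\sqrt{2\mu_1\rho})$.
\end{corollary}

The proofs do not rely on \eqref{LLN}. Instead of cutting the tree at stopping times as in \cite{GPS}, we construct explicit functions of the state which almost solve the equations for the first three cumulants of the lengths. All errors are controlled by a single function, whose integral along the chain is bounded in Section \ref{secbal}. Section \ref{secmom} gives the moments, Section \ref{seclen} proves Theorem \ref{thmW} and its corollaries, and Section \ref{secLD} proves Theorem \ref{thmLD}.

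\section{The balance between plants and seeds}\label{secbal}

Coalescences and activations have comparable rates when the number of plants is of the order of the square root of the number of seeds. This threshold is used in \cite{BGKW}, and the corresponding regime is pointed out in \cite[Remark 3.5]{GPS}. In this section we show that the chain stays close to the curve on which the two rates are equal.

In Sections \ref{secbal}--\ref{seclen}, the positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $c_1$ and $c_2$. For functions of the state $(i,j)$, the symbol $o(\cdot)$ refers to $i+j\to\infty$. If $\xi$ is a quantity attached to each transition out of $(i,j)$, we write
\[
\av\xi=\binom i2\xi_{\rm coal}+c_1i\,\xi_{\rm deact}+c_2j\,\xi_{\rm act},
\]
omitting transitions of rate zero. With $\Delta g$ the increment of a function $g$ in a transition, the generator is $\G g=\av{\Delta g}$. We also put $\Gamma(g,h)=\av{\Delta g\,\Delta h}$ and $\Gamma(g)=\Gamma(g,g)$. From any initial state the chain can reach only finitely many states and $\sigma$ has an exponential moment. This justifies the uses of Dynkin's formula below.

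Define the following functions of the state:
\[
r=\sqrt{2c_2j+4},\quad\ s=i+r,\quad\ \delta=\frac{i-r}{s},\quad\ u=2\log s,\quad\ R=\sqrt{r^2+2c_1c_2u}.
\]
They satisfy $2\le r\le s$, $r\le R\le Cs$, $1\le u\le CR^2$ and $|\delta|\le1$. Both $s$ and $R$ tend to infinity with $i+j$. Our error function is
\[
\psi=\frac1{\sqrt s}+\delta^2\sqrt s+\frac i{R^2}.
\]

\begin{prop}\label{proppsi}
Let $\Psi=\int_0^\sigma\psi(X(t))\,dt$. Then $\E[\Psi]\le C$ and $\E[\Psi^2]\le C$ for every initial state.
\end{prop}

The proposition follows from a Lyapunov function built in Lemma \ref{lemLyap}, using the expansions of Lemma \ref{lemexp}. We first record what $\psi$ dominates:
\[
|\delta|\le\psi,\qquad \frac1r\le\frac{4\psi}{\sqrt s}.
\]
The first bound is the inequality of arithmetic and geometric means. For the second, if $i\le3r$ then $1/r\le4/s$, while if $i>3r$ then $\delta>1/2$ and $\psi\ge\sqrt s/4$. Since $0\le R-r\le c_1c_2u/r$, we deduce that
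\begin{equation}\label{dom}
|\delta|+\frac1r+(R-r)+\frac i{R^2}=O(\psi),\qquad \frac ur=o(\psi).
\end{equation}
To measure jumps, set $\eta=1/s$ for a coalescence and $\eta=1/R$ for the other two transitions. Then
\begin{equation}\label{eta}
\frac cs\le\eta\le\frac CR,\qquad |\Delta j|\le R\eta,\qquad \av{\eta^2}=O\Big(1+\frac i{R^2}\Big),\qquad \frac{\av{\eta^2}}R\le\frac{\av{\eta^2}}r=O(\psi).
\end{equation}

\begin{lemma}\label{lemexp}
In every transition,
\begin{equation}\label{jumps}
\Delta u=\frac{2\Delta i}s+O\Big(\frac1{rs}\Big)=O(\eta),\qquad \Delta R=\frac{c_2\Delta j}R+O\Big(\frac\eta R\Big)=O(\eta).
\end{equation}
Moreover, $\av{|\Delta r|}=O(s)$ and
\begin{align}
\G s&=-\tfrac12\delta s^2+O(s),\label{Gs}\\
\G u&=r-i+\tfrac14-c_1-\tfrac12c_2+O(|\delta|+1/r),\label{Gu}\\
\G(R^2)&=-c_2r^2+2c_1c_2r+O(1).\label{GR2}
\end{align}
\end{lemma}

\begin{proof}
The functions $r,s,R$ are at least $2$ and have bounded jumps. Hence a jump changes each of them by a factor bounded away from $0$ and $\infty$, and the Taylor remainders here and below are uniform. We have
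\[
\Delta r=\frac{c_2\Delta j}r+O\Big(\frac{|\Delta j|}{r^3}\Big),\qquad \Delta u=\frac{2\Delta s}s-\frac{(\Delta s)^2}{s^2}+O(s^{-3}).
\]
Thus $\av{|\Delta r|}=O((i+r^2)/r)=O(s)$. As $\G i=-(i^2-r^2)/2+O(s)$ and $i^2-r^2=\delta s^2$, we get \eqref{Gs}. Substituting $\Delta s=\Delta i+\Delta r$ gives
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
&\text{rate}&\Delta u\\ \hline
\text{coalescence}&\frac12(i^2-i)&-\frac2s-\frac1{s^2}+O\big(\frac1{s^3}\big)\\
\text{deactivation}&c_1i&-\frac2s+O\big(\frac1{rs}\big)\\
\text{activation}&\frac12r^2-2&\frac2s-\frac{2c_2}{rs}-\frac1{s^2}+O\big(\frac1{r^2s}\big)
\end{array}
\]
This proves the first half of \eqref{jumps}, and
\[
\G u=-\frac{i^2-r^2}s+\frac{(1-2c_1)i-c_2r}s-\frac{i^2+r^2}{2s^2}+O(1/r).
\]
Now \eqref{Gu} follows from $i/s=(1+\delta)/2$ and $r/s=(1-\delta)/2$.

Finally, $R^2=4+2c_2(j+c_1u)$. Since $\G j=c_1i-r^2/2+2$ and $\G u=r-i+O(1)$, we obtain \eqref{GR2}. Also $\Delta(R^2)=2c_2\Delta j+O(\eta)=O(R\eta)$, so that $\Delta R=\Delta(R^2)/(2R)+O(\eta^2/R)$. This is the second half of \eqref{jumps}.
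\end{proof}

\begin{lemma}\label{lemLyap}
There are a bounded function $W$ and an integer $p_0\ge2$ such that $\G W\le-\psi/2$ whenever $i+j>p_0$.
\end{lemma}

\begin{proof}
We use one bounded function for each term of $\psi$:
\[
W_1=-R^{-1/2},\qquad W_2=2rs^{-3/2}-3s^{-1/2},\qquad W_3=uR^{-2}.
\]
Since $W_1$ is a concave function of $R^2$, we have $\G W_1\le\frac14R^{-5/2}\G(R^2)$. By \eqref{GR2}, this is bounded above on the whole state space. In the region $i\le3r$ we have $r\le s\le4r$ and $R/r\to1$. So in that region, for $i+j$ large,
\begin{equation}\label{GW1}
\G W_1\le-\tfrac18c_2s^{-1/2}.
\end{equation}

The total jump rate is $O(s^2)$, so \eqref{Gs} gives $\G(s^{-d})=\frac d2\delta s^{1-d}+O(s^{-d})$ for $d\in\{\frac12,\frac32\}$. Using $\av{|\Delta r|}=O(s)$ and $s-2r=\delta s$, we find
\begin{equation}\label{GW2}
\G W_2=\tfrac32\delta rs^{-1/2}-\tfrac34\delta s^{1/2}+O(s^{-1/2})=-\tfrac34\delta^2\sqrt s+O(s^{-1/2}).
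\end{equation}

Next, $\G W_3=R^{-2}\G u+u\,\G(R^{-2})+\Gamma(u,R^{-2})$. By Lemma \ref{lemexp} and \eqref{eta},
\begin{align*}
R^{-2}\G u&=-iR^{-2}+O(R^{-1}),\\
\G(R^{-2})&=-R^{-4}\G(R^2)+O(R^{-4}\av{\eta^2})=O(R^{-2}+iR^{-6}),\\
\Gamma(u,R^{-2})&=O(R^{-3}\av{\eta^2})=O(R^{-3}+iR^{-5}).
\end{align*}
As $1\le u\le CR^2$ and $R\to\infty$, it follows from \eqref{dom} that
\begin{equation}\label{GW3}
\G W_3=-\frac i{R^2}+O\Big(\frac ur+\frac i{R^4}\Big)=-\frac i{R^2}+o(\psi).
\end{equation}

Take $W=B_1W_1+W_2+W_3$. If the constant $B_1$ is large enough, \eqref{GW1}--\eqref{GW3} give $\G W\le-\frac34\psi+o(\psi)$ in the region $i\le3r$. In the region $i>3r$ we get $\G W\le-\frac34\psi+C+o(\psi)$, and there $\psi\ge\sqrt s/4\to\infty$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proppsi}]
Let $\tau$ be the first time that $N+M\le p_0$. Dynkin's formula and Lemma \ref{lemLyap} give $\E\int_0^\tau\psi(X(t))\,dt\le4\sup|W|$. After $\tau$ the chain stays in a fixed finite set, on which $\psi$ and the mean hitting time of $(1,0)$ are bounded. Hence $\E[\Psi]\le C$. By the Markov property,
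\[
\E[\Psi^2]=2\,\E\int_0^\sigma\psi(X(t))\,\E_{X(t)}[\Psi]\,dt\le2C^2.\qedhere
\]
\end{proof}

\section{The first two moments}\label{secmom}

We now compute the entries of Table \ref{tab}, for a general initial state. Recall $a,v,w$ from \eqref{param}.

\begin{prop}\label{propmom}
Uniformly in $(n,m)$,
\[
\E[A]=a+O(1),\qquad c_2\E[I]=c_1\E[A]+m,\qquad \E[(\sigma-v)^2]=O(1).
\]
The standard deviation of $A$ is $\sqrt v+O(1)$, and those of $I$ and $L$ are $\sqrt w+O(\sqrt v)$.
\end{prop}

For $m=0$, the identity between $\E[I]$ and $\E[A]$ was observed numerically in \cite{GPS}. The proof rests on Lemma \ref{lemf}, which shows that the functions
\[
T=\frac2{c_2}\log R,\qquad f=u+\frac2{c_2}R+c_2\kappa T
\]
approximate the expected height and the expected active length.

\begin{rem}
The form of $f$ is suggested by the following heuristic, which is not used in the proofs. The initial fast coalescences contribute about $u$ to the active length and send about $c_1u$ lineages to the bank. The bank then holds about $R^2/(2c_2)$ seeds. It empties at rate $c_2$ while the number of plants follows $\sqrt{2c_2M(t)}\approx Re^{-c_2t/2}$, which adds $2R/c_2$ to the active length. The last term of $f$ collects corrections of order one over a time $T$.
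\end{rem}

\begin{lemma}\label{lemf}
We have $\Delta T=O(\eta/R)$, $\Delta f=O(\eta)$, and
\begin{align}
\G R&=-\tfrac12c_2r+c_1c_2+O(\psi),&\G T&=-1+O(\psi),&\G f&=-i+O(\psi),\label{drifts}\\
\Gamma(f,j)&=\tfrac12r+O(R\psi),&\Gamma(T)&=O(\psi),&\Gamma(f)&=1+O(\psi).\label{gammas}
\end{align}
\end{lemma}

\begin{proof}
We use \eqref{dom} and \eqref{eta} throughout. In particular,
\begin{equation}\label{ratios}
\frac is=\frac12+O(\psi),\quad\ \frac rs=\frac12+O(\psi),\quad\ \frac rR=1+O(\psi),\quad\ \frac{r^2}R=r+O(\psi).
\end{equation}
The identity $2R\,\G R=\G(R^2)-\Gamma(R)$, together with \eqref{GR2}, \eqref{ratios} and $\Gamma(R)=O(\av{\eta^2})$, gives the formula for $\G R$. Next,
\[
\Delta T=\frac{2\Delta R}{c_2R}+O\Big(\frac{\eta^2}{R^2}\Big)=O\Big(\frac\eta R\Big).
\]
Hence $\Gamma(T)=O(\psi)$ and $\G T=-r/R+O(\psi)=-1+O(\psi)$. With \eqref{Gu} we obtain
\[
\G f=\Big(r-i+\frac14-c_1-\frac{c_2}2\Big)+(2c_1-r)-c_2\kappa+O(\psi)=-i+O(\psi),
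\]
by the definition of $\kappa$.

By \eqref{jumps}, $\Delta f=2\Delta i/s+2\Delta j/R+O(\eta/r)=O(\eta)$. Deactivations thus contribute $O(i/R^2)$ to $\Gamma(f)$ and $O(i/R)$ to $\Gamma(f,j)$. Adding the other transitions,
\begin{align*}
\Gamma(f)&=2\Big(\frac is\Big)^2+2\Big(\frac rR-\frac rs\Big)^2+O(\psi),\\
\Gamma(f,j)&=r\Big(\frac rR-\frac rs\Big)+O\Big(1+\frac iR\Big).
\end{align*}
The ratios in parentheses are bounded and $1+i/R=O(R\psi)$, so \eqref{ratios} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmom}]
At the initial state $x=(n,m)$, the ratio $s/(n+\sqrt m)$ is bounded away from $0$ and $\infty$. Therefore $u(x)=2\ell+O(1)$ and $R(x)^2=2c_2k+O(1)$, whence
\begin{equation}\label{init}
f(x)=a+O(1),\qquad T(x)=v+O(1).
\end{equation}
For a function $g$ of the state, let $Z^g=g(1,0)-g(x)-\int_0^\sigma\G g(X(t))\,dt$. This is the terminal value of a square integrable martingale, with
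\[
\E[Z^g]=0,\qquad \E[(Z^g)^2]=\E\int_0^\sigma\Gamma(g)(X(t))\,dt.
\]
By \eqref{drifts}, \eqref{init} and $\G j=c_1i-c_2j$,
\[
\sigma=v+Z^T+O(1+\Psi),\qquad A=a+Z^f+O(1+\Psi),\qquad c_2I=c_1A+m+Z^j.
\]
Proposition \ref{proppsi} now gives the means. Together with \eqref{gammas}, it also gives $\E[(Z^T)^2]=O(1)$ and $\E[(Z^f)^2]=\E[\sigma]+O(1)=v+O(1)$. This proves the claims on $\sigma$ and $A$. Finally, $\Gamma(j)=c_1i+c_2j$ and $k\le Cw$, so
\[
\E[(Z^j)^2]=m+2c_1\E[A]=c_2^2w+O(\sqrt w).
\]
The triangle inequality in $L^2$ yields the standard deviations of $I$ and $L$.
\end{proof}

\section{Branch lengths}\label{seclen}

In this section we prove Theorem \ref{thmW}. We follow Lindeberg's replacement idea, in the form used for martingales by Bolthausen \cite{Bol}: the length that remains to be accumulated is replaced by a normal variable. A direct use of this idea loses a factor $\log k$. We avoid the loss by adding the first Edgeworth correction to the normal law.

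\subsection{Three approximate cumulants}

Put $\alpha=\mu_1+\rho\mu_2$ and $\beta=\mu_2/c_2$. Then $\mu_1A+\mu_2I=\int_0^\sigma q(X(t))\,dt$, where
\[
q=\alpha i+\beta(c_2j-c_1i).
\]
By homogeneity, it suffices to bound the left side of \eqref{main} by a constant when $|\alpha|+|\beta|=1$. We assume this, and all estimates are uniform in such $\alpha,\beta$. Let
\[
D=1+|\beta|R,\qquad\text{so that}\quad 1\le D\le2R\quad\text{and}\quad|\beta|\le D/R.
\]
With $g=j+2c_1u+4\rho R$, define
\[
F=\alpha f+\beta j,\qquad V=B_2+\alpha^2T+\frac{2\alpha\beta}{c_2}R+\beta^2g,\qquad K=\beta^3\Big(\frac j3+c_1u\Big).
\]
These play the roles of the mean, the variance and one sixth of the third cumulant. Since $g\ge cR^2$ and $T\ge0$, we can fix the constant $B_2=B_2(c_1,c_2)$ so that $V\ge cD^2$ everywhere.

\begin{lemma}\label{lemcum}
We have
\begin{equation}\label{sizes}
K=O(D^2),\quad \Delta F=O(D\eta),\quad \Delta V=O\Big(\frac{D^2\eta}R\Big),\quad \Delta K=O\Big(\frac{D^2\eta}R\Big).
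\end{equation}
Moreover, with $\Theta=\av{\frac16(\Delta F)^3+\frac12\Delta F\,\Delta V}$,
\begin{equation}\label{three}
\G F+q=O(\psi),\qquad \G V+\Gamma(F)=O(D\psi),\qquad \G K+\Theta=O(D^2\psi).
\end{equation}
\end{lemma}

\begin{proof}
Lemmas \ref{lemexp} and \ref{lemf} give
\begin{equation}\label{FV}
\Delta F=\beta\Delta j+O(\eta),\qquad \Delta V=\beta^2\Delta j+O(D\eta/R),
\end{equation}
and also $K=O(\beta^2R^2)$ and $\Delta K=O(\beta^2R\eta)$. Since $|\Delta j|\le R\eta$ and $|\beta|\le D/R$, we get \eqref{sizes}.

The first estimate in \eqref{three} is immediate from \eqref{drifts}. For the second, recall that $1=O(R\psi)$. By \eqref{Gu} and \eqref{drifts},
\[
\G g=(c_1i-c_2j)+2c_1(r-i)-2c_1r+O(R\psi)=-(c_1i+c_2j)+O(R\psi).
\]
Hence, by \eqref{drifts} and \eqref{gammas}, both $-\G V$ and $\Gamma(F)$ are equal to
\[
\alpha^2+\alpha\beta r+\beta^2(c_1i+c_2j)+O(\psi+|\beta|R\psi).
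\]
For the third, \eqref{sizes}, \eqref{FV} and $(\Delta j)^3=\Delta j$ imply
\[
(\Delta F)^3=\beta^3\Delta j+O(D^2\eta^2/R),\qquad \Delta F\,\Delta V=\beta^3(\Delta j)^2+O(D^2\eta^2/R).
\]
By \eqref{eta}, it follows that $\Theta=\beta^3(\frac23c_1i+\frac13c_2j)+O(D^2\psi)$. On the other hand, $\G u=-i+O(R)$, so
\[
\G K=-\beta^3\big(\tfrac23c_1i+\tfrac13c_2j\big)+O(|\beta|^3R),
\]
and $|\beta|^3R\le D^2/R=O(D^2\psi)$.
\end{proof}

\subsection{The normal approximation}

\begin{proof}[Proof of Theorem \ref{thmW}]
Let $\varphi$ be $1$-Lipschitz. For $z>0$, set $\Phi(y,z)=\E\varphi(y+\sqrt z\,G)$ and $\Phi_d=\partial_y^d\Phi$. Then $\partial_z\Phi=\Phi_2/2$. Placing one derivative on $\varphi$ and the others on the Gaussian density shows that $|\Phi_d(y,z)|\le C_dz^{(1-d)/2}$ for $d\ge1$. Since $V\ge cD^2$ and a jump changes $D$ by a bounded factor,
\begin{equation}\label{Phi}
\Phi_d(y,z)=O(D^{1-d}),\qquad1\le d\le7,
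\end{equation}
for all $y$ and all $z$ between $V$ and $V+\Delta V$. Consider the function of $y$ and of the state given by
\[
U(y,\cdot)=\Phi(y+F,V)+K\,\Phi_3(y+F,V).
\]

i) We first show that, uniformly in $y$ and $\varphi$,
\begin{equation}\label{GU}
q\,\partial_yU+\G U=O(\psi).
\end{equation}
Below, $\Phi$ and $\Phi_d$ are evaluated at $(y+F,V)$. Taylor's formula, first in $z$ and then in $y$, gives
\begin{align*}
\Delta\Phi={}&\Phi_1\Delta F+\tfrac12\Phi_2\big((\Delta F)^2+\Delta V\big)+\Phi_3\big(\tfrac16(\Delta F)^3+\tfrac12\Delta F\,\Delta V\big)\\
&+O\big(D^{-3}\big((\Delta F)^4+(\Delta V)^2\big)\big),\\
\Delta\Phi_3={}&\Phi_4\Delta F+\tfrac12\Phi_5\big((\Delta F)^2+\Delta V\big)\\
&+O\big(D^{-5}(|\Delta F|^3+|\Delta F\,\Delta V|)+D^{-6}(\Delta V)^2\big).
\end{align*}
Use \eqref{sizes}, $\eta\le C/R$ and $D\le2R$. The first remainder is $O(D\eta^2/R^2)=O(\eta^2/R)$. The second is $O(D^{-2}\eta^2/R)$, so its product with $K$ is $O(\eta^2/R)$. Also $\Delta\Phi_3=O(D^{-2}\eta)$, so that $\Delta K\,\Delta\Phi_3=O(\eta^2/R)$. We insert these estimates in
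\[
\Delta U=\Delta\Phi+K\Delta\Phi_3+\Phi_3\Delta K+\Delta K\,\Delta\Phi_3
\]
and sum over the transitions. Since $\av{\eta^2}/R=O(\psi)$,
\begin{align*}
q\,\partial_yU+\G U={}&(\Phi_1+K\Phi_4)(\G F+q)+\tfrac12(\Phi_2+K\Phi_5)\big(\G V+\Gamma(F)\big)\\
&+\Phi_3\,(\G K+\Theta)+O(\psi).
\end{align*}
By \eqref{Phi}, the three coefficients are $O(1)$, $O(D^{-1})$ and $O(D^{-2})$. Thus \eqref{three} implies \eqref{GU}.

ii) Let $x=(n,m)$ and $Q=\mu_1A+\mu_2I$. Apply Dynkin's formula to $U$ and the Markov process $\big(\int_0^tq(X(t'))\,dt',X(t)\big)$. By \eqref{GU} and Proposition \ref{proppsi},
\[
\big|\E\,U(Q,(1,0))-U(0,x)\big|\le C\,\E[\Psi]=O(1).
\]
The term $K\Phi_3$ is bounded at every state, and $F,V$ are bounded at $(1,0)$. Hence $U(Q,(1,0))=\varphi(Q)+O(1)$ and $U(0,x)=\Phi(F(x),V(x))+O(1)$. Taking the supremum over $\varphi$,
\[
d_W\big(Q,\Nor(F(x),V(x))\big)=O(1).
\]

iii) It remains to identify the parameters. All functions are now evaluated at $x$. By \eqref{init}, $F=\mu_1a+\mu_2b+O(1)$. Moreover $g=c_2^2w+O(R)$, $T=v+O(1)=O(R)$ and $\alpha^2-\mu_1^2=O(|\beta|)$. Therefore $V=V_0+O(D)$, where $V_0=\mu_1^2v+\mu_2^2w$, and
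\[
|\sqrt V-\sqrt{V_0}|\le|V-V_0|/\sqrt V=O(1).
\]
The distance $d_W$ between two normal laws is at most the distance between their means plus that between their standard deviations. This proves \eqref{main}.

As $n+m\to\infty$, both $v$ and $w$ tend to infinity. The joint convergence follows from the Cram\'er--Wold device, on taking $\mu_1=t_1/\sqrt v$ and $\mu_2=t_2/\sqrt w$ in \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corL}]
For $m=0$ we have $a=a_n+O(1)$, $b=\rho a$, $v=c_2^{-1}\log\log n+O(1)$ and $w=4c_1c_2^{-2}\log n$. In particular $\sqrt{v+w}=\sqrt w+O(1)$. The first two claims are \eqref{main} with $\mu_1=\mu_2=1$. The last follows from the joint convergence in Theorem \ref{thmW}, because $v/w\to0$.
\end{proof}

\subsection{The number of mutations}

\begin{proof}[Proof of Corollary \ref{corS}]
Let $Q_n=\mu_1A_n+\mu_2I_n$. By Theorem \ref{thmW},
\[
\frac{Q_n-2\mu\log n}{\sqrt{\log n}}\to\Nor\Big(4\mu\sqrt\rho,\frac{4c_1\mu_2^2}{c_2^2}\Big)
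\]
in distribution. Since $Q_n/\log n\to2\mu$ in probability, the characteristic function of $(S_n-Q_n)/\sqrt{\log n}$ given the tree converges in probability to $t\mapsto e^{-\mu t^2}$. The first claim follows.

Now let $\mu_2=0$. The Poisson laws with means $y,y'$ have Hellinger affinity $\exp(-\frac12(\sqrt y-\sqrt{y'})^2)$, so their total variation distance is at most $|\sqrt y-\sqrt{y'}|$. The law of $S_n$ is therefore within $\sqrt{\mu_1/a_n}\,\E|A_n-a_n|$ of the Poisson law with mean $\mu_1a_n$, and this tends to $0$ by Proposition \ref{propmom}. The Kingman length is a sum of independent exponential variables with means $2/p$, $1\le p<n$, so it has mean $2\log n+O(1)$ and bounded variance. In the same way, its number of mutations is asymptotically Poisson with mean $2\mu_1\log n$ in total variation.

Two Poisson laws have a monotone likelihood ratio, so their total variation distance equals the largest difference of their distribution functions. After subtracting $2\mu_1\log n$ and dividing by $\sqrt{2\mu_1\log n}$, our two laws converge to $\Nor(2\sqrt{2\mu_1\rho},1)$ and $\Nor(0,1)$, and the distribution functions converge uniformly. For these limits the largest difference is $\P(|G|\le\sqrt{2\mu_1\rho})$.
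\end{proof}

\section{Large deviations}\label{secLD}

Let $\zeta_p$ be the time during which there are exactly $p$ blocks, so that $L=\sum_{p\ge2}p\zeta_p$, and let $L'=L-2\zeta_2$. We prove Theorem \ref{thmLD} by combining two lemmas. The first shows that the last two lineages decide which exponential moments are finite, and the second computes the growth of these moments.

\begin{lemma}\label{lemtail}
We have $0<\lambda_*<c_2$. From each state with two blocks,
\begin{equation}\label{tail}
ce^{-\lambda_*t}\le\P(2\zeta_2>t)\le Ce^{-\lambda_*t},\qquad t\ge0.
\end{equation}
From any initial state, $\E[e^{\lambda L}]<\infty$ for all $\lambda<\lambda_*$.
\end{lemma}

\begin{proof}
The matrix $-\mathbf H$ generates the chain on $(2,0),(1,1),(0,2)$, killed at the coalescence. By the Perron--Frobenius theorem, $\mathbf Hh=2\lambda_*h$ for a positive vector $h$. Thus $\E_x[h(X(t));\zeta_2>t]=e^{-2\lambda_*t}h(x)$, which gives \eqref{tail}. As $\zeta_2$ is finite, $\lambda_*>0$. The last row of the eigenvalue equation reads $c_2(h_3-h_2)=\lambda_*h_3$, so $\lambda_*<c_2$.

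Now start from $p$ labelled blocks. Let $\mathcal L_l$ be the generator of the flag of block $l$, and let $\chi_l$ be the indicator that this block is a plant. The chain of flags, killed at the first coalescence, has generator $-\mathcal H_p$, where
\[
\mathcal H_p=-\sum_l\mathcal L_l+\sum_{l<l'}\chi_l\chi_{l'}.
\]
This operator is self-adjoint with respect to the product of the stationary laws of the flags. The vector $h$ lifts to a positive eigenfunction of $\mathcal H_2$, so the smallest eigenvalue of $\mathcal H_2$ is $2\lambda_*$. We split $\mathcal H_p$ into pair terms, as in the Hall--Post bounds for ground state energies \cite{HP}. In the sense of quadratic forms,
\[
\mathcal H_p\ge\frac1{p-1}\sum_{l<l'}\big(-\mathcal L_l-\mathcal L_{l'}+\chi_l\chi_{l'}\big)\ge\frac1{p-1}\binom p2\,2\lambda_*=p\lambda_*.
\]
Hence $\P(p\zeta_p>t)\le C_pe^{-\lambda_*t}$ from every state with $p$ blocks. The last claim follows from the strong Markov property at the successive coalescences.
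\end{proof}

\begin{lemma}\label{lemmgf}
For every $\lambda<\lambda_*$,
\[
\lim_{n\to\infty}\frac{\log\E[e^{\lambda L_n}]}{\log n}=\lim_{n\to\infty}\frac{\log\E[e^{\lambda L_n'}]}{\log n}=\Lambda(\lambda):=2\lambda+\frac{2c_1\lambda}{c_2-\lambda}.
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon$, of either sign, with $0<|\varepsilon|<c_2-\lambda$. For $B\ge2$, let
\[
z=\frac{c_2}{c_2-\lambda+\varepsilon},\qquad \gamma=2\big(\lambda+c_1(z-1)-\varepsilon\big),\qquad h(i,j)=z^j(i+B)^\gamma.
\]
The three transitions contribute to $\G h/h$ the amounts
\[
-\tfrac12\gamma i+O(B),\qquad c_1(z-1)i+O(1),\qquad c_2(z^{-1}-1)j+O(j/B),
\]
where the constants may depend on $\lambda$ and $\varepsilon$ but not on $B$. Therefore
\[
\frac{\G h}h+\lambda(i+j)=\varepsilon(i+j)+O(B+j/B).
\]
Choose $B$, and then $p_1\ge2$, so large that this has the sign of $\varepsilon$ whenever $i+j>p_1$.

Let $n>p_1$, let $\tau$ be the first time with $p_1$ blocks, and let $L(t)$ be the total length accumulated by time $t$. The process $h(X(t\wedge\tau))e^{\lambda L(t\wedge\tau)}$ is a submartingale if $\varepsilon>0$ and a supermartingale if $\varepsilon<0$. For fixed $n$ it is dominated by a multiple of $1+e^{\lambda L_n}$, which is integrable by Lemma \ref{lemtail}. Hence $\E[h(X(\tau))e^{\lambda L(\tau)}]$ is at least $(n+B)^\gamma$ if $\varepsilon>0$, and at most $(n+B)^\gamma$ if $\varepsilon<0$.

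On the finite set of states $x$ with $p_1$ blocks, the functions $h(x)$, $\E_x[e^{\lambda L}]$ and $\E_x[e^{\lambda L'}]$ are positive and finite. By the strong Markov property, the ratios of $\E[e^{\lambda L_n}]$ and $\E[e^{\lambda L_n'}]$ to $\E[h(X(\tau))e^{\lambda L(\tau)}]$ are bounded away from $0$ and $\infty$, uniformly in $n$. The lemma follows since $\gamma\to\Lambda(\lambda)$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLD}]
The derivative $\Lambda'(\lambda)=2+2c_1c_2/(c_2-\lambda)^2$ is an increasing bijection from $(-\infty,\lambda_*)$ onto $(2,y_*)$. Solving $\Lambda'(\lambda)=y$ in this range, and letting $\lambda\to-\infty$ or $\lambda\to\lambda_*$ outside it, shows that
\[
J(y)=\sup_{\lambda<\lambda_*}\big(\lambda y-\Lambda(\lambda)\big).
\]
The function $J$ vanishes only at $y_0=2(1+\rho)$ and is monotone on each side of $y_0$.

i) Chernoff's inequality and Lemma \ref{lemmgf} give the upper bound for $[y,\infty)$ when $y\ge y_0$, and for $(-\infty,y]$ when $y\le y_0$. By the monotonicity of $J$, the upper bound holds for all closed sets.

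ii) For the lower bound, we start with the change of measure from the proof of the G\"artner--Ellis theorem \cite[Section 2.3]{DZ}. Fix $y'=\Lambda'(\lambda)\in(2,y_*)$ and $\varepsilon>0$. Under the law with density $e^{\lambda L_n'}/\E[e^{\lambda L_n'}]$, the expectation of $e^{\theta L_n'}$ is $n^{\Lambda(\lambda+\theta)-\Lambda(\lambda)+o(1)}$ for small $|\theta|$. By Chernoff's inequality, $L_n'/\log n\to y'$ in probability under this law. Returning to $\P$,
\[
\P\big(|L_n'/\log n-y'|<\varepsilon\big)\ge n^{-J(y')-|\lambda|\varepsilon+o(1)}.
\]
Let $y\ge y'$. By \eqref{tail}, from each state with two blocks and for $n$ large,
\[
\P\big(y-y'<2\zeta_2/\log n\le y-y'+\varepsilon\big)\ge\tfrac12c\,n^{-\lambda_*(y-y')}.
\]
The strong Markov property at the first time with two blocks now gives
\[
\P\big(|L_n/\log n-y|<2\varepsilon\big)\ge n^{-J(y')-\lambda_*(y-y')-|\lambda|\varepsilon+o(1)}.
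\]
Letting $\varepsilon\to0$, we find for every open set $O$ containing $y$ that
\[
\liminf_{n\to\infty}\frac{\log\P(L_n/\log n\in O)}{\log n}\ge-J(y')-\lambda_*(y-y').
\]
Take $y'=y$ if $2<y<y_*$, and let $y'\uparrow y_*$ if $y\ge y_*$. In both cases the right side becomes $-J(y)$. The point $y=2$ is covered by the right continuity of $J$, and there is nothing to prove for $y<2$.

iii) By i), for each $\varepsilon>0$ the probability $\P(|L_n/\log n-y_0|\ge\varepsilon)$ is eventually at most a fixed negative power of $n$. The Borel--Cantelli lemma gives almost sure convergence along $n=2^p$. For nested samples $L_n$ is nondecreasing in $n$, and $\log2^{p+1}/\log2^p\to1$. So the whole sequence converges almost surely.
\end{proof}

\end{document}
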